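\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ka}{\varkappa}
\newcommand{\z}{\zeta}
\newcommand{\SB}{\mathfrak A_{SB}(E)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Scattering in the Szeg\H o--Blaschke class]{Scattering for CMV matrices of the Szeg\H o--Blaschke class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a two-sided CMV matrix whose spectrum consists of an arc, where it is absolutely continuous with a Szeg\H o density, and a Blaschke sequence of eigenvalues. Peherstorfer, Volberg and Yuditskii proved that it has a scattering representation with an asymptotically free basis, and that all admissible scattering data arise in this way. We give a short, self-contained proof of both statements. For the asymptotics, one scalar product is evaluated in two ways. The answers are approximately $\lambda_n$ and $1/\lambda_n$, and the inequality $\lambda_n+1/\lambda_n\ge2$ finishes the proof. The inverse problem is solved by comparing two expressions for the spectral density.
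\end{abstract}

\maketitle

\section{Introduction}

\subsection{What does the spectrum know about the eigenvectors?}
By Szeg\H o's theorem, a measure with logarithmically integrable density has orthogonal polynomials that behave asymptotically like the free ones. Peherstorfer and Yuditskii showed that a Blaschke sequence of mass points may be added \cite{PY1}, even when the support is a homogeneous set \cite{PY2}. Damanik and Simon \cite{DS} characterized such asymptotics for Jacobi matrices by means of Jost solutions.

For operators on the whole line the corresponding results belong to scattering theory. Volberg and Yuditskii \cite{VY} treated Jacobi matrices; see \cite{KPVY} for canonical systems and \cite{KPY} for CMV matrices whose spectrum is the full circle. Peherstorfer, Volberg and Yuditskii \cite{PVY} treated CMV matrices on an arc, with infinitely many eigenvalues. We reprove their direct and inverse scattering theorems for the Szeg\H o--Blaschke class, under the same hypotheses.

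\subsection{CMV matrices and the constant coefficient model}
For $a_n\in\bbD$, $n\in\bbZ$, put
\[
\rho_n=\sqrt{1-|a_n|^2},\qquad
A_n=\begin{bmatrix}\bar a_n&\rho_n\\ \rho_n&-a_n\end{bmatrix}.
\]
Let $A_n$ act on the span of $|n\rangle,|n+1\rangle$ in $l^2(\bbZ)$. Denote by $\fA_0$ and $\fA_1$ the direct sums of these blocks over even and odd $n$. The CMV matrix is $\fA=\fA_0\fA_1$.

Let $m$ be normalized Lebesgue measure on $\bbT$, and let $\bbD_-$, $\bbT_-$ be the lower halves of the disk and the circle. We write $N^+$ for the Smirnov class and use freely that $N^+\cap L^r=H^r$ \cite{G}. Two involutions occur throughout:
\[
f_*(\z)=\overline{f(\bar\z)},\qquad \tilde f(\tau)=\bar\tau f(\bar\tau)\quad(\tau\in\bbT).
\]
Fix the arc $E=\{e^{i\xi}:\xi_0\le\xi\le2\pi-\xi_0\}$, $0<\xi_0<\pi$. Set $k=\tan\frac{\pi-\xi_0}4$, $\ka=-ik$, and
\[
p=-i\frac{\z-\ka}{1-\bar\ka\z},\quad q=p_*,\quad b=pq,\quad v=\frac pq,\quad
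K=\frac{\sqrt{1-k^2}}{1-\bar\ka\z}.
\]
Thus $q(\ka)>0$, and $K$ is the normalized reproducing kernel of $H^2$ at $\ka$. The function $v$ maps $\bbD$ conformally onto $\bar\bbC\setminus E$, with $\bbD_-$ going to $\bbD$ and $(-1,1)$ to the gap $\bbT\setminus E$. Also $v_*=1/v$, $v(\bar\tau)=v(\tau)$, and
\begin{equation}\label{vprime}
b\,\frac{v'}v=-2ik(1-k^2)\frac{1-\z^2}{(1+k^2\z^2)^2}.
\end{equation}
The function $\omega(\tau)=\tau v'(\tau)/v(\tau)$ is real and satisfies $\omega(\bar\tau)=-\omega(\tau)$. It is positive on $\bbT_-$, where $dm(v(\tau))=\omega\,dm(\tau)$.

To a real number $c$ and functions $L_n$, $n\in\bbZ$, we attach the system
\begin{equation}\label{system}
e(n)=\beta_n\Lambda_n,\qquad
(\beta_n,\Lambda_n,\ka_n)=
\begin{cases}(b^l,\ e^{ic}(L_n)_*,\ \bar\ka),&n=2l,\\ (b^lq,\ L_n,\ \ka),&n=2l+1.\end{cases}
\end{equation}
For $L_n\equiv K$ we write $K_n$ for $\Lambda_n$ and $\fe_{n,c}=\beta_nK_n$ for $e(n)$. This is the free system. It corresponds to the constant coefficients $a_n=e^{ic}\sin\frac{\xi_0}2$.

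\subsection{The Szeg\H o--Blaschke class and direct scattering}
Let $\cZ=\{\z_j\}\subset(-1,1)$ be a set, possibly finite or empty, with $\sum(1-|\z_j|)<\infty$. Let $B$ be its Blaschke product, with factors $\frac{|\z_j|}{\z_j}\frac{\z_j-\z}{1-\z_j\z}$ (or $\z$, if $\z_j=0$). Let $B_N$ be the product over $j>N$, and put $\cD=\bigcup_NB_NH^2$.

\begin{definition}
A CMV matrix belongs to $\SB$ if its spectrum is $E\cup v(\cZ)$ for such a set $\cZ$, it is absolutely continuous on $E$, and $\log\det W(v(\tau))\in L^1$. Here $W$ is the $2\times2$ spectral density of the vectors $|{-1}\rangle,|0\rangle$.
\end{definition}

Call $\alpha=\{R,\nu\}$ \emph{admissible} if $\nu$ is a positive function on $\cZ$ and $R$ is a function on $\bbT$ with $R_*=R$, $|R|\le1$ and $\log(1-|R|^2)\in L^1$. Put
\[
Q_R(x,y)=|x|^2+|y|^2+2\Re(Rx\bar y)=(1-|R|^2)|x|^2+|y+Rx|^2 .
\]
The Faddeev--Marchenko space $L^2_\alpha$ consists of the functions on $\bbT\cup\cZ$ with
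\[
\|f\|_\alpha^2=\int_{\bbT_-}Q_R(f,\tilde f)\,dm+\sum_j|f(\z_j)|^2\nu(\z_j)<\infty .
\]
The integrand is invariant under $\tau\mapsto\bar\tau$. Hence
\begin{equation}\label{norm}
\big\|\sqrt{1-|R|^2}\,f\big\|_2^2+\|\tilde f+Rf\|_2^2\le2\|f\|_\alpha^2,
\end{equation}
and, if $g,f\in L^2_\alpha$ and $g|_\bbT\in L^2$,
\begin{equation}\label{inner}
\langle g,f\rangle_\alpha=\int_\bbT g\,(\bar f+\tau Rf_*)\,dm+\sum_jg(\z_j)\overline{f(\z_j)}\nu(\z_j).
\end{equation}
Let $\hat H^2_\alpha=N^+\cap L^2_\alpha$, and let $\check H^2_\alpha$ be the closure of $\cD$ in $L^2_\alpha$. By \eqref{norm}, multiplication by the outer function with modulus $\sqrt{1-|R|^2}$ maps $\hat H^2_\alpha$ boundedly into $H^2$. So $\hat H^2_\alpha$ is closed, contains $\check H^2_\alpha$, and has bounded point evaluations in $\bbD$. These are the two Hardy spaces of \cite{PVY}.

\begin{theorem}[\cite{PVY}]\label{direct}
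For $\fA\in\SB$ there are systems $e^\pm(n)$ of the form \eqref{system}, built from constants $c_\pm$ and functions $L^\pm_n\in N^+$, and there are functions $R_\pm,T_\pm$, with the following properties.

\smallskip
{\rm(a)} Both $e(n)=e^+(n)$ and $e(n)=e^-(-1-n)$ satisfy $\sum_l\fA_{ln}e(l)=v\,e(n)$. Moreover $BT_\pm\Lambda_n^\pm\in H^2$, $|L^\pm_n|^2-|(L^\pm_n)_*|^2=\omega$ on $\bbT$, and
\[
\frac1{\nu_\pm(\z_j)}:=\sum_{n\in\bbZ}|e^\pm(n,\z_j)|^2<\infty .
\]

{\rm(b)} The matrix $S=\left[\begin{smallmatrix}R_-&T_-\\T_+&R_+\end{smallmatrix}\right]$ is unitary on $\bbT$, and $S^*(\bar\tau)=S(\tau)$. The pairs $\alpha_\pm=\{R_\pm,\nu_\pm\}$ are admissible, the functions $BT_\pm$ are outer, and
\[
T_\mp(\ka)=-ie^{ic_\pm}|T_\mp(\ka)|,\qquad
\frac1{\nu_+(\z_j)\nu_-(\z_j)}=\big|(1/T_\pm)'(\z_j)\big|^2 .
\]

{\rm(c)} The maps $\cF^+|n\rangle=e^+(n)$ and $\cF^-|n\rangle=e^-(-1-n)$ are unitary from $l^2(\bbZ)$ onto $L^2_{\alpha_\pm}$ and turn $\fA$ into multiplication by $v$. For $f^\pm=\cF^\pm f$,
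\begin{equation}\label{split}
T_\mp f^\mp=\widetilde{f^\pm}+R_\pm f^\pm\ \text{ on }\bbT,\qquad
f^\mp=-(1/T_\mp)'\,\nu_\pm f^\pm\ \text{ on }\cZ .
\end{equation}
With $\bbZ_+=\{n\ge0\}$ and $\bbZ_-=\{n<0\}$ one has $\check H^2_{\alpha_\pm}\subset\cF^\pm l^2(\bbZ_\pm)\subset\hat H^2_{\alpha_\pm}$. In particular, $BT_\pm\cF^\pm l^2(\bbZ_\pm)\subset H^2$.

\smallskip
{\rm(d)} As $n\to+\infty$, in $L^2(\bbT)$,
\[
T_\pm e^\pm(n)=T_\pm\fe_{n,c_\pm}+o(1),\qquad
T_\mp e^\mp(-1-n)=\tilde\fe_{n,c_\pm}+R_\pm\fe_{n,c_\pm}+o(1).
\]
\end{theorem}

\subsection{Inverse scattering}
For admissible $\alpha=\{R,\nu\}$ put $\alpha^n=\{b^nR,b^n\nu\}$. This pair is again admissible, because $b>0$ on $(-1,1)$.

\begin{theorem}[\cite{PVY}]\label{inverse}
Let $\alpha$ be admissible and $c$ real. Take either $H_n=\check H^2_{\alpha^n}$ for all $n$, or $H_n=\hat H^2_{\alpha^n}$ for all $n$. Let $L_n$ be the normalized reproducing kernel of $H_n$ at $\ka$. Then the system \eqref{system} is an orthonormal basis of $L^2_\alpha$, and its members with $n\ge0$ form a basis of $H_0$. In this basis multiplication by $v$ is a CMV matrix of class $\SB$. For this matrix the objects of Theorem \ref{direct} are $e^+=e$, $\alpha_+=\alpha$ and $e^{ic_+}=e^{ic}$.
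\end{theorem}

In the numbering of the October 2007 version of \cite{PVY}, Theorem \ref{direct} is Theorem 1.10 together with its complements 1.11, 1.13, 1.15, 1.16 and 1.20. Theorem \ref{inverse} is Theorem 1.19. The uniqueness criterion and the $A_2$--Carleson theorems of that paper are separate results and are not treated here.

\subsection{The method}
The proof in \cite{PVY} rests on a duality theorem for the two Hardy spaces. The asymptotics are obtained there by trapping $L_n(\ka)$ between reproducing kernels of twice regularized data, solving the regular case, and passing from convergence at a point to convergence in norm. The Wronskian identity for the kernels comes from the characteristic function of a unitary node.

These steps are not needed below. In Section \ref{sasy} two test functions give the norm convergence directly. In Section \ref{sinv} the Wronskian identity is one coefficient in an equality of two quadratic forms. The construction of the scattering data also becomes shorter, since $1/T_\pm$ is factored through a sum of two Carath\'eodory functions. To my knowledge these three shortcuts have not been used for this theorem before.

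The other ingredients are known, and we prove them for completeness. The Green function in Section \ref{sweyl} is standard \cite{GZ}. Lemma \ref{factor} is a case of \cite[Theorem D]{SY}; see also \cite{S}. Jost functions of the form ``Blaschke times outer'' and the use of the tails $B_N$ come from \cite{PY1,PY2}. Lemma \ref{pairing} is the elementary part of the duality of \cite{PVY}; compare \cite[Lemma 1.7]{VY}. The chain of kernels in Section \ref{sinv} is that of \cite{VY,PVY}. Expanding the squared distance to the expected asymptotics is Szeg\H o's device.

\section{Weyl solutions and the spectral density}\label{sweyl}

In this section $\fA$ is any CMV matrix. A \emph{solution} at $z\ne0$ is a pair of sequences $\psi=(e,u)$ with $\fA_0e=u$ and $\fA_1u=ze$. Explicitly,
\begin{equation}\label{sol}
\begin{aligned}
\rho_ne(n+1)&=u(n)-\bar a_ne(n),&\rho_nu(n+1)&=e(n)-a_nu(n)&&(n\text{ even}),\\
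\rho_nu(n+1)&=ze(n)-\bar a_nu(n),&\rho_nze(n+1)&=u(n)-a_nze(n)&&(n\text{ odd}).
\end{aligned}
\end{equation}
A solution is determined by its value at one site. The blocks $A_n$ are symmetric, so $\sum_l\fA_{ln}e(l)=ze(n)$, and the Wronskian
\begin{equation}\label{wr}
\begin{split}
[\psi_1,\psi_2]&=(-1)^n(u_1e_2-e_1u_2)(n)\\
&=z\rho_{-1}\big(e_1(-1)e_2(0)-e_1(0)e_2(-1)\big)
\end{split}
\end{equation}
does not depend on $n$. Put $\Phi(\psi)=|u(0)|^2-|e(0)|^2$. For finitely supported $f$ put $e[f]=\sum f(n)e(n)$.

The reflection $n\mapsto-1-n$ exchanges solutions for $a_n^+=a_n$ and solutions for $a_n^-=-\bar a_{-n-2}$. Let $\theta_n^\pm$ be the Schur function with parameters $a_n^\pm,a_{n+1}^\pm,\dots$. Thus, omitting the sign,
\[
\theta_n(0)=a_n,\qquad z\theta_{n+1}=\frac{\theta_n-a_n}{1-\bar a_n\theta_n}.
\]
Write $\theta_+=\theta^+_0$ and $\theta_-=\theta^-_{-1}$. The \emph{Weyl solutions} $\psi=(e,u)$ and $\hat\psi=(\hat e,\hat u)$ are defined for $0<|z|<1$, and for almost every $z\in\bbT$, by
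\[
\psi(0)=(\theta_+,1),\qquad\hat\psi(0)=(1,z\theta_-).
\]
Their Wronskian $w=[\psi,\hat\psi]=1-z\theta_+\theta_-$ is nonzero in $\bbD$ and almost everywhere on $\bbT$. Formulas \eqref{green}--\eqref{dens2} below remain true if $\psi$ and $\hat\psi$ are multiplied by nonzero numbers.

\begin{lemma}\label{weyl}
For $0<|z|<1$ the solution $\psi$ is square summable at $+\infty$, the solution $\hat\psi$ is square summable at $-\infty$, and
\begin{equation}\label{green}
\langle l|(\fA-z)^{-1}|n\rangle=\frac1{zw}
\begin{cases}u(l)\hat e(n),&l>n,\text{ or }l=n\text{ is odd},\\ \hat u(l)e(n),&\text{otherwise}.\end{cases}
\end{equation}
The spectral measure of a finitely supported vector $f$ has, almost everywhere on $\bbT$, the density
\begin{equation}\label{dens1}
W_f=\frac{\Phi(\psi)\,|\hat e[f]|^2-\Phi(\hat\psi)\,|e[f]|^2}{|w|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{sol} are the steps of the Schur algorithm. They give $e(n)=\theta_n^+u(n)$ for even $n$ and $u(n)=z\theta_n^+e(n)$ for odd $n$. Hence $|e(n)|\le|u(n)|$ for even $n$, and by reflection $|\hat u(n)|\le|\hat e(n)|$ for even $n$. Since the blocks are unitary, for any solution the quantity $d_n=|u(n)|^2-|e(n)|^2$ satisfies
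\[
d_{2l}-d_{2l+2}=(1-|z|^2)\big(|e(2l+1)|^2+|e(2l+2)|^2\big).
\]
Summing over $l$ proves square summability, and then
\begin{equation}\label{flux}
\Phi(\psi)=(1-|z|^2)\sum_{n\ge1}|e(n)|^2,\qquad-\Phi(\hat\psi)=(1-|z|^2)\sum_{n\le0}|\hat e(n)|^2 .
\end{equation}

Fix $n$. Let $U(l)$ be the expression after the brace in \eqref{green}. Let $V(l)=e(l)\hat e(n)$ for $l\ge n$ and $V(l)=\hat e(l)e(n)$ for $l\le n$. Block by block, $\fA_1U=zV$ and $\fA_0V=U+w|n\rangle$. So $(\fA-z)U=zw|n\rangle$, which is \eqref{green}.

The Poisson integral of the spectral measure of $f$ is $(1-|z|^2)\|(\fA-z)^{-1}f\|^2$. By \eqref{green}, the vector $zw(\fA-z)^{-1}f$ equals $\hat e[f]\,u$ to the right of the support of $f$, and $e[f]\,\hat u$ to the left. At almost every point of $\bbT$ each coordinate has a finite radial limit, so only these two tails contribute to the limit of the Poisson integral. The sums of $|u|^2$ and $|e|^2$ over a block of $\fA_0$ agree. Thus \eqref{flux} and Fatou's theorem give \eqref{dens1}.
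\end{proof}

Now let $|z|=1$. Since $\bar A_n=A_n^{-1}$, the pair $\psi^\sharp=(e^\sharp,u^\sharp)=\eta(\bar u,\bar e)$ is a solution for every $\eta\in\bbT$. Define $T$ and $R$ by $T\hat\psi=\psi^\sharp+R\psi$. Take the Wronskian of this relation with $\psi$, and also apply $\Phi$ to it. The result is
\begin{equation}\label{TR}
Tw=[\psi,\psi^\sharp]=\eta\,\Phi(\psi),\qquad|T|^2\Phi(\hat\psi)=(|R|^2-1)\Phi(\psi).
\end{equation}
By \eqref{dens1} and \eqref{wr},
\begin{equation}\label{det}
\rho_{-1}^2\det W=-\Phi(\psi)\Phi(\hat\psi)/|w|^2 .
\end{equation}
Wherever $\Phi(\psi)\ne0$, substituting \eqref{TR} in \eqref{dens1} and \eqref{det} gives
\begin{equation}\label{dens2}
W_f=\frac{Q_R(e[f],e^\sharp[f])}{\Phi(\psi)},\qquad\rho_{-1}^2\det W=1-|R|^2 .
\end{equation}

\section{From the spectral data to the scattering data}\label{sdata}

\begin{lemma}\label{factor}
Let $F$ be meromorphic in $\bbD$, with $F_*=-F$ and $\Re F>0$ in $\bbD_-$. If its poles satisfy the Blaschke condition, then $F$ is an outer function times a quotient of Blaschke products.
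\end{lemma}

\begin{proof}
On $(-1,1)$ the function $iF$ is real, and it is strictly monotone between poles. Its zeros and poles are real and simple, and they interlace. Let $\Pi$ be the quotient of the corresponding Blaschke products. Group the zeros and poles, except possibly one, into pairs $x,y$ of neighbours. Up to sign, a pair contributes to $\Pi$ the factor
\[
\frac{\z-x}{\z-y}\cdot\frac{\z^{-1}-y}{\z^{-1}-x}.
\]
The arguments of these two fractions are, in absolute value, the angles at which the segment between $x$ and $y$ is seen from $\z$ and from $\z^{-1}$. The segments are disjoint, so all these angles add up to at most $2\pi$. Hence the zero-free holomorphic function $F/\Pi$ has bounded argument in $\bbD_-$, and by symmetry in $\bbD$. So $\log(F/\Pi)\in H^2$, and $F/\Pi$ is outer.
\end{proof}

From here to the end of Section \ref{sasy} we assume $\fA\in\SB$.

\subsection{Jost solutions}
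Put $s=z\theta_+\theta_-$. By \eqref{green},
\[
\langle0|(\fA+z)(\fA-z)^{-1}|0\rangle=\frac{1+s}{1-s}.
\]
So $s$ is analytic and unimodular on the gap, and there it equals $1$ only at points of $v(\cZ)$. The two factors $\theta_+$ and $z\theta_-$ have modulus between $|s|$ and $1$. By the reflection principle they too are analytic and unimodular on the gap, and, being Schur functions, they have increasing arguments along it.

Between consecutive points at which one factor equals $1$, the argument of $s$ therefore grows by at least $2\pi$, and a point of $v(\cZ)$ occurs. Hence the poles of
\[
F_+=\frac{1+\theta_+(v)}{1-\theta_+(v)},\qquad F_-=\frac{1+v\theta_-(v)}{1-v\theta_-(v)}
\]
satisfy the Blaschke condition in $\bbD$. Lemma \ref{factor} applies to $F_+$, $F_-$ and $F_++F_-$.

On $\bbT_-$, formula \eqref{det} reads
\[
\rho_{-1}^2\det W(v)=\frac{2\Re F_+}{|F_++F_-|}\cdot\frac{2\Re F_-}{|F_++F_-|}.
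\]
Both factors are at most $2$, so each has an integrable logarithm. Since $\log|F_++F_-|\in L^1$, we get $\log|\Re F_\pm|\in L^1$.

Let $J_\pm=(J_\pm)_*$ be the product of the Blaschke product of the poles of $F_\pm$ and an outer function, with $|J_\pm|^2=\omega/(4\Re F_\pm)$ on $\bbT$. The symmetry can be arranged because this ratio is invariant under $\tau\mapsto\bar\tau$. Define
\[
M_\pm=\gamma_\pm J_\pm(F_\pm+1),\qquad e^{ic_\pm}=-\gamma_\pm^2,
\]
where $\gamma_\pm\in\bbT$ is chosen so that $M_\pm(\ka)>0$. Then
\begin{equation}\label{Mstar}
e^{ic_\pm}(M_\pm)_*=\gamma_\pm J_\pm(F_\pm-1).
\end{equation}
By Lemma \ref{factor}, $M_\pm\in N^+$. The functions $M_\pm$ and $(M_\pm)_*$ have no common zero, and $|M_\pm|^2-|(M_\pm)_*|^2=\omega$ on $\bbT$. Also $M_-(\bar\ka)=0$, since $F_-(\ka)=1$.

Put $L_0^+=M_+$ and $L^-_{-1}=M_-/q$. For each sign, define the remaining $L_n$ by the recurrence
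\begin{equation}\label{rec}
\rho_nqL_{n+1}=L_n-e^{ic}\bar a_n(L_n)_* .
\end{equation}
Its backward form is $\rho_nL_n=qL_{n+1}+e^{ic}\bar a_np\,(L_{n+1})_*$. We claim that for all $n\in\bbZ$
\begin{equation}\label{P}
L_n\in N^+,\quad L_n(\ka)>0,\quad e^{ic}(L_n)_*=\theta_n(v)L_n,\quad|L_n|^2-|(L_n)_*|^2=\omega .
\end{equation}
This holds at the initial index, and it propagates in both directions. The third relation propagates by the Schur algorithm, and the fourth by expanding the squares. The second follows from $\rho_nL_n(\ka)=q(\ka)L_{n+1}(\ka)$. For the first, only the division by $q$ in \eqref{rec} needs comment. The right side of \eqref{rec} vanishes at $\bar\ka$, since its image under $*$ is $e^{-ic}L_n(\theta_n(v)-a_n)$.

Define $e^\pm$ by \eqref{system} and put $u^\pm=e^{ic_\pm}(e^\pm)_*$. For either parity of $n$, the two equations \eqref{sol} with $z=v$ are \eqref{rec} and its image under $*$. So $(e^\pm,u^\pm)$ is a solution for the coefficients $a_n^\pm$. From now on
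\[
\psi=(e,u)=(e^+,u^+),\qquad\hat\psi(n)=(\hat e,\hat u)(n)=(e^-,u^-)(-1-n),\qquad w=[\psi,\hat\psi].
\]
These solutions are multiples of the Weyl solutions of $\fA$. They are holomorphic and nonzero for $\z\ne\ka,\bar\ka$. Evaluating the Wronskian at any site $n$ gives
\begin{equation}\label{D}
D:=bw=qL^+_nL^-_{-1-n}-e^{i(c_++c_-)}p\,(L^+_nL^-_{-1-n})_* .
\end{equation}
In particular $D(\ka)>0$ and $D_*=-e^{-i(c_++c_-)}D$. Taking $n=0$ and using \eqref{Mstar}, we obtain
\[
D=2\gamma_+\gamma_-J_+J_-(F_++F_-).
\]
So, by Lemma \ref{factor}, the holomorphic function $D$ is a Blaschke product times an outer function.

The properties just established are symmetric in the two signs. Whatever we deduce from them for one sign holds for the other by reflection.

\subsection{Eigenvalues}
Formula \eqref{green} with $z=v(\z)$ continues analytically to $\bbD$. At a zero of $D$ the nonzero solutions $\psi$ and $\hat\psi$ are proportional, so the two lines of \eqref{green} agree there, and the resolvent has a pole of the same order as $1/w$. The poles of the resolvent off $E$ are simple and form the set $v(\cZ)$. Hence the zeros of $D$ are simple and form the set $\cZ$.

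Let $P_j$ be the spectral projection at $v(\z_j)$. Taking residues in \eqref{green},
\[
\langle l|P_j|n\rangle=-e(n,\z_j)\Res_{\z_j}\frac{v'\hat u(l)}{vw}\qquad\text{for all }l,n .
\]
Thus the range of $P_j$ is spanned by $\hat u(\cdot,\z_j)$, which is proportional to $u(\cdot,\z_j)=e^{ic_+}\overline{e(\cdot,\z_j)}$. So this sequence is in $l^2$, the number $\nu_+(\z_j)$ is well defined, and
\[
\langle l|P_j|n\rangle=\nu_+(\z_j)\overline{e(l,\z_j)}\,e(n,\z_j).
\]
Consequently
\begin{equation}\label{res}
\|P_jf\|^2=\nu_+(\z_j)\,|e[f](\z_j)|^2,\qquad
\Res_{\z_j}\frac{v'\hat u(l)}{vw}=-\nu_+(\z_j)\overline{e(l,\z_j)} .
\end{equation}

\subsection{The scattering matrix}
Define
\[
T_\mp=e^{ic_\pm}\frac{v'}{vw}=e^{ic_\pm}\frac{b\,v'/v}{D}.
\]
By \eqref{vprime} and the properties of $D$, the functions $BT_\pm$ are outer, $T_\mp(\ka)=-ie^{ic_\pm}|T_\mp(\ka)|$, and $(T_-)_*=T_+$. In particular
\begin{equation}\label{key}
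\frac{v'\hat u}{vw}=(T_-\hat e)_* .
\end{equation}
The second formula in \eqref{res} now says that $\hat e=-(1/T_-)'\nu_+e$ on $\cZ$. Summing the squared moduli over $n$ gives the formula for $\nu_+\nu_-$ in (b).

On $\bbT$ we have $\tilde\psi=\bar\tau e^{ic_+}(\bar u,\bar e)$, which is $\psi^\sharp$ with $\eta=\bar\tau e^{ic_+}$. By \eqref{P}, $\Phi(\psi)=\omega=-\Phi(\hat\psi)$. So \eqref{TR} provides a function $R_+$ with
\begin{equation}\label{scat}
T_-\hat\psi=\tilde\psi+R_+\psi,\qquad|T_\pm|^2+|R_+|^2=1 .
\end{equation}
Apply $*$ to the first component of this relation and multiply by $e^{ic_+}$. The result is the second component with $(R_+)_*$ in place of $R_+$. Hence $(R_+)_*=R_+$, and $\alpha_+$ is admissible.

Next apply $f\mapsto\tilde f$ to \eqref{scat} and use \eqref{scat} to eliminate $\tilde\psi$. This gives the companion relation
\[
T_+\psi=\widetilde{\hat\psi}+R_-\hat\psi,\qquad R_-=-T_-\overline{R_+}\big/\,\overline{T_+}.
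\]
Thus $S$ is unitary and $S^*(\bar\tau)=S(\tau)$. We have proved (b), and \eqref{split} for finitely supported $f$.

\section{The scattering representation}\label{srep}

Let $f$ be finitely supported and $g=e[f]$. The spectral measure of $f$ is absolutely continuous on $E$, and $\Phi(\psi)\,dm(\tau)=dm(v(\tau))$ on $\bbT_-$. So \eqref{dens2} and \eqref{res} give
\[
\|f\|^2=\int_EW_f\,dm+\sum_j\|P_jf\|^2=\|g\|^2_{\alpha_+}.
\]
Thus $\cF^+$ is an isometry, and $\cF^+\fA=v\cF^+$.

The range of $\cF^+$ is invariant under $v^{\pm1}$, hence under all bounded Borel functions of $v$. Let $g$ be orthogonal to the range. Then $g(\z_j)\overline{e(n,\z_j)}=0$ for all $n$ and $j$. Also, almost everywhere on $\bbT_-$, the vector $(g,\tilde g)$ is $Q_{R_+}$-orthogonal to all the vectors $(e(n),\tilde e(n))$. These span $\bbC^2$ by \eqref{wr}, because $[\psi,\tilde\psi]\ne0$. So $g=0$, and $\cF^+$ is unitary.

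Relations \eqref{split} extend to $l^2(\bbZ)$ by continuity. From \eqref{norm} we get $\|T_+\Lambda_n^+\|_2\le\sqrt2$, so $BT_+\Lambda_n^+\in H^2$. This completes (a). It is also clear that $\cF^+l^2(\bbZ_+)\subset\hat H^2_{\alpha_+}$.

The function paired with $g$ in \eqref{inner}, for $f=e(n)$, is
\begin{equation}\label{h}
h_n:=\overline{e(n)}+\tau R_+e(n)_*=\tau\,\frac{v'\hat u(n)}{vw},\qquad\|h_n\|_2\le\sqrt2 .
\end{equation}
Indeed, both expressions equal $\tau(T_-\hat e(n))_*$, by \eqref{scat} and \eqref{key}. The bound is \eqref{norm}.

\begin{lemma}\label{pairing}
For $g\in\cD$ and $n\in\bbZ$ we have $\langle\beta_ng,e(n)\rangle_{\alpha_+}=g(\ka_n)/\Lambda^+_n(\ka_n)$.
\end{lemma}

\begin{proof}
By \eqref{inner} and \eqref{h}, the integral part of the scalar product is $\frac1{2\pi i}\int_\bbT G\,d\z$, where
\[
G=\beta_ng\,\frac{v'\hat u(n)}{vw}=\frac{g\,v'}{vD}
\begin{cases}qL^-_{-1-n},&n\text{ odd},\\ e^{ic_-}p\,(L^-_{-1-n})_*,&n\text{ even}.\end{cases}
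\]
After multiplication by a finite Blaschke product, $G$ lies in $N^+\cap L^1=H^1$. So the residue theorem applies. By \eqref{res}, the residues on $\cZ$ cancel the discrete part of the scalar product. The only other possible pole is $\ka_n$. Since $v'/v$ has residue $1$ at $\ka$ and $-1$ at $\bar\ka$, formula \eqref{D} shows that the residue of $G$ at $\ka_n$ is $g(\ka_n)/\Lambda_n^+(\ka_n)$.
\end{proof}

If $g\in\cD$ and $n<0$, then $g/\beta_n$ belongs to $\cD$ and vanishes at $\ka_n$. So $g\perp e(n)$. Hence $\check H^2_{\alpha_+}\subset\cF^+l^2(\bbZ_+)$, and (c) is proved.

\section{Asymptotics}\label{sasy}

We omit the index $+$ and write $\fe_n=\fe_{n,c_+}$. Let $\chi$ be the indicator of $\bbT$ in $\bbT\cup\cZ$. We shall prove that
\begin{equation}\label{goal}
\|e(n)-\chi\fe_n\|_\alpha\to0\qquad(n\to+\infty).
\end{equation}
By \eqref{norm} and \eqref{scat}, this gives both formulas in (d).

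The subspaces $b^nH^2$ decrease to $\{0\}$. Therefore
\begin{equation}\label{RL}
\int_\bbT\sigma\,b^nG_n\,dm\to0\qquad\text{if }\sigma\in L^2\text{ and }\sup_n\|G_n\|_{H^2}<\infty .
\end{equation}
Note that $\beta_n(\beta_n)_*=b^n$. By \eqref{inner} and \eqref{RL},
\[
\|\chi\fe_n\|_\alpha^2=1+\int_\bbT\tau Rb^nKK_*\,dm\to1 .
\]
Since $\|e(n)\|_\alpha=1$, it follows that
\begin{equation}\label{expand}
\|e(n)-\chi\fe_n\|_\alpha^2=2-2\Re s_n+o(1),\qquad s_n=\int_\bbT\fe_nh_n\,dm .
\end{equation}
We evaluate $s_n$ twice, in terms of the positive number
\[
\lambda_n=\Lambda_n(\ka_n)/K_n(\ka_n)=L_n(\ka)/K(\ka).
\]

For $\delta>0$ let $\phi$ be the outer function with $|\phi|=\min(1,|T|/\delta)$ and $\phi(0)>0$. Then $\phi_*=\phi$. The functions $\phi$ and $B_N$ are bounded by $1$, and their values at $0$ tend to $1$ as $\delta\to0$ and $N\to\infty$. So both tend to $1$ in $H^2$.

Given $0<\varepsilon<1$, fix $\delta$ and $N$ so that $\phi$ and $B_N$ are within $\varepsilon$ of $1$ in $H^2$ and at the points $\ka,\bar\ka$. By \eqref{h}, inserting the factor $B_N$ or $\bar\phi$ in the integral $s_n$ changes it by at most $C\varepsilon$, where $C=\sqrt2\,\|K\|_\infty$.

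\smallskip
\emph{First evaluation.} By Lemma \ref{pairing}, $\langle B_N\fe_n,e(n)\rangle_\alpha=B_N(\ka_n)/\lambda_n$. The discrete part of this scalar product has at most $N$ terms. Each tends to zero, because $|e(n,\z_j)|^2\nu(\z_j)\le1$ and $\fe_n(\z_j)\to0$. Hence
\begin{equation}\label{first}
\int_\bbT B_N\fe_nh_n\,dm=\frac{B_N(\ka_n)}{\lambda_n}+o(1).
\end{equation}

\emph{Second evaluation.} Since $|\phi|\le|T|/\delta$, the functions $\phi\Lambda_n$ lie in $H^2$ and have norm at most $\sqrt2/\delta$. The definition of $h_n$ gives
\[
\int_\bbT\bar\phi\,\fe_nh_n\,dm=\int_\bbT K_n\overline{\phi\Lambda_n}\,dm
+\int_\bbT\Big(\tau RK_n\frac{\bar\phi}\phi\Big)\,b^n(\phi\Lambda_n)_*\,dm .
\]
The first integral on the right is computed by the reproducing property of $K_n$. The second tends to zero by \eqref{RL}, since $K_n$ depends only on the parity of $n$. Hence
\begin{equation}\label{second}
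\int_\bbT\bar\phi\,\fe_nh_n\,dm=\overline{\phi(\ka_n)}\,\lambda_n+o(1).
\end{equation}

Adding the real parts of \eqref{first} and \eqref{second}, we find
\[
2\Re s_n\ge(1-\varepsilon)\Big(\lambda_n+\frac1{\lambda_n}\Big)-2C\varepsilon-o(1)\ge2-2(1+C)\varepsilon-o(1).
\]
As $\varepsilon$ is arbitrary, \eqref{expand} yields \eqref{goal}. Theorem \ref{direct} is proved.\qed

\section{Reproducing kernels and the inverse problem}\label{sinv}

We now prove Theorem \ref{inverse}. Let $O$ be the outer function with $|O|^2=1-|R|^2$. In this section $L_n$ and $e(n)$ are as in that theorem.

\subsection{The basis}
The involution $*$ is antiunitary on $H_n$, so $(L_n)_*$ is the normalized kernel at $\bar\ka$. Multiplication by $p$ or by $q$ maps $L^2_{\alpha^{n+1}}$ unitarily onto $L^2_{\alpha^n}$, and
\begin{equation}\label{zero}
\{f\in H_n:f(\ka)=0\}=pH_{n+1},\qquad\{f\in H_n:f(\bar\ka)=0\}=qH_{n+1}.
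\end{equation}
For $\hat H^2$ this is evident. For $\check H^2$, suppose $g_i\in\cD$, $g_i\to f$ and $f(\ka)=0$. Then the functions $g_i-g_i(\ka)B/B(\ka)$ lie in $p\cD$ and also tend to $f$. The point $\bar\ka$ is handled in the same way.

By \eqref{zero}, the unit vector $e(n)$ spans $\beta_nH_n\ominus\beta_{n+1}H_{n+1}$ in $L^2_\alpha$. The spaces $\beta_nH_n$ have trivial intersection, since $O\beta_nH_n\subset\beta_nH^2$. Their union is dense. Indeed, it contains $\bigcup_lb^{-l}BH^2$, which is dense in $L^2(\bbT)$ and vanishes on $\cZ$. By \eqref{inner}, a vector orthogonal to the union therefore vanishes on $\bbT$. Testing it against $B/(\z-\z_j)\in\cD$ shows that it also vanishes at each $\z_j$. This proves both statements about bases.

Again by \eqref{zero}, the vectors $(L_n)_*$ and $qL_{n+1}$ form an orthonormal basis of $H_n\ominus bH_{n+2}$, and this space contains $L_n$. So
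\[
L_n=e^{ic}\bar a_n(L_n)_*+\rho_nqL_{n+1}
\]
for some numbers with $|a_n|^2+|\rho_n|^2=1$. Here $\rho_n=\langle L_n,qL_{n+1}\rangle=q(\ka)L_{n+1}(\ka)/L_n(\ka)>0$.

This is the recurrence \eqref{rec}. Hence $\psi=(e,u)$, with $u=e^{ic}e_*$, is a solution at $z=v$ for the CMV matrix $\fA$ with coefficients $a_n$. In other words, $\fA$ is the matrix of multiplication by $v$ in the basis $e(n)$. So its spectrum is $E\cup v(\cZ)$, it is absolutely continuous on $E$, and
\begin{equation}\label{dens3}
W_f(v(\tau))=\frac{Q_R(e[f],\tilde e[f])}{\omega(\tau)},\qquad\tau\in\bbT_- .
\end{equation}

\subsection{The Wronskian identity}
For $\z\in\bbD_-\setminus\{\ka\}$, Bessel's inequality for the reproducing kernel of $H_0$ gives $\sum_{n\ge0}|e(n,\z)|^2<\infty$. So the Wronskian of $\psi$ with the Weyl solution that is square summable at $+\infty$ vanishes. Thus $\psi$ is $L_0$ times that Weyl solution, in $\bbD_-$ and almost everywhere on $\bbT_-$.

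On $\bbT_-$ we again have $\tilde\psi=\psi^\sharp$, now with $\eta=\bar\tau e^{ic}$. The solutions $\psi$ and $\tilde\psi$ are independent almost everywhere. Otherwise, on a set of positive measure, the vectors $(g,\tilde g)(\tau)$ with $g\in L^2_\alpha$ would be confined to a line depending only on $\tau$, which is absurd. Hence $\Phi(\psi)\ne0$ by \eqref{TR}, and $(e[f],\tilde e[f])$ runs through $\bbC^2$ as $f$ runs through the span of $|{-1}\rangle,|0\rangle$.

Let $R'$ be the coefficient $R$ defined in Section \ref{sweyl}. Comparing \eqref{dens2} with \eqref{dens3}, we get an equality of quadratic forms on $\bbC^2$:
\[
Q_{R'}/\Phi(\psi)=Q_R/\omega .
\]
The diagonal coefficients give $\Phi(\psi)=\omega$, which is the Wronskian identity. The off-diagonal ones then give $R'=R$. By \eqref{dens2}, $\rho_{-1}^2\det W=1-|R|^2$, and so $\fA\in\SB$.

\subsection{Identification of the data}
Let $\psi^+=(e^+,u^+)$ be the solution constructed for $\fA$ in Section \ref{sdata}. It is a multiple of the same Weyl solution as $\psi$. By \eqref{Mstar},
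\[
\psi=I\psi^+,\qquad I=\frac{u(0)-e(0)}{2\gamma_+J_+}.
\]
The function $I$ is holomorphic, because $M_+$ and $(M_+)_*$ have no common zero. It belongs to $N^+$, because $J_+$ has no singular inner factor. It is unimodular on $\bbT$, because $\Phi(\psi)=\omega=\Phi(\psi^+)$ on $\bbT_-$, and by symmetry on all of $\bbT$. So $I$ is inner.

For $n\ge0$ we have $Oe(n)\in IH^2$, and therefore $OH_0\subset IH^2$. But $H_0$ contains every $B_N$, and these products have no nonconstant common inner divisor. So $I$ is constant. Since $I(\ka)=L_0(\ka)/M_+(\ka)>0$, we conclude that $I=1$.

Thus $e=e^+$, $e^{ic}=e^{ic_+}$ and $R=R_+$. Finally, Parseval's identity for the indicator of $\z_j$ reads
\[
\nu(\z_j)=\nu(\z_j)^2\sum_n|e(n,\z_j)|^2,
\]
so $\nu=\nu_+$. Theorem \ref{inverse} is proved.\qed

\end{document}
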